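# Fourier–Schur transference by moving the origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Neuwirth–Ricard transference theorem for relative Fourier and Schur multipliers on a discrete amenable group. It covers all exponents $0<p\le\infty$, all matrix levels and all Orlicz functions, with constant 1. It uses no interpolation, no trace-norm estimates and no prior Szegő theorem. We also show that the Orlicz-norm clause of the original theorem is false as printed, because of a trace normalisation, and we prove it in corrected form.

## 1. The theorem

Let $\Gamma$ be a discrete amenable group with identity $e$ and left regular representation $\lambda$. Fix a Følner net $(F_i)$ of nonempty finite sets:
$$|\gamma F_i\setminus F_i|/|F_i|\to0\qquad(\gamma\in\Gamma).$$
Fix any $\Lambda\subseteq\Gamma$ and any $\varphi\colon\Lambda\to\mathbb C$.

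We view operators on $\mathbb C^n\otimes\ell^2(\Gamma)$ as matrices $(z_{r,c})_{r,c\in\Gamma}$ with entries in $M_n$, and write $\operatorname{tr}$ for the unnormalised trace of $M_n$. We compare two multipliers.

* **Fourier side.** $\mathcal P_n$ is the space of finite sums $x=\sum_{\gamma\in\Lambda}x_\gamma\otimes\lambda_\gamma$ with $x_\gamma\in M_n$. The trace is $\tau_n(z)=\operatorname{tr}z_{e,e}$. The multiplier is $Tx=\sum\varphi(\gamma)x_\gamma\otimes\lambda_\gamma$.
* **Schur side.** $\mathcal X_n$ is the space of finitely supported matrices $X$ with $X_{r,c}=0$ unless $rc^{-1}\in\Lambda$. The trace is $\operatorname{Tr}z=\sum_c\operatorname{tr}z_{c,c}$. The multiplier is $(SX)_{r,c}=\varphi(rc^{-1})X_{r,c}$.

Let $\rho$ denote the trace on either side. Put $\|z\|_p=\rho(|z|^p)^{1/p}$, and let $\|z\|_\infty=\|z\|$ be the operator norm.

An *Orlicz function* is a continuous nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$ vanishing only at $0$. As in [NR], put
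$$\|z\|_\psi=\inf\{a>0:\ a^{-\kappa}\rho\,\psi(|z|/a)\le1\},$$
where $\kappa=0$ if $\psi$ is convex and $\kappa=1$ otherwise.

For $\bullet=p$ or $\psi$, let $\|T\|_{\bullet,n}\in[0,\infty]$ be the supremum of $\|Tx\|_\bullet/\|x\|_\bullet$ over nonzero $x\in\mathcal P_n$. Let $\|T\|_{\bullet,\mathrm{cb}}=\sup_n\|T\|_{\bullet,n}$. Define the norms of $S$ in the same way on $\mathcal X_n$. These agree with the multiplier norms of [NR] (see Section 5).

**Theorem.**

**(a) Trace inequalities.** Let $f,g\colon[0,\infty)\to[0,\infty)$ be continuous, with $f(0)=g(0)=0$. Consider the statements
$$\operatorname{Tr}f(|SX|)\le\operatorname{Tr}g(|X|)\quad\text{for all }X\in\mathcal X_n,\tag{$S_n$}$$
$$\tau_nf(|Tx|)\le\tau_ng(|x|)\quad\text{for all }x\in\mathcal P_n.\tag{$T_n$}$$
For each $n$, $(S_n)$ implies $(T_n)$. If $(T_n)$ holds for all $n$, then so does $(S_n)$.

**(b) Finite exponents.** For $0<p<\infty$ and every $n$,
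$$\|T\|_{p,n}\le\|S\|_{p,n},\qquad\|T\|_{p,\mathrm{cb}}=\|S\|_{p,\mathrm{cb}}.$$

**(c) The endpoint.** $\|T\|_{\infty,1}=\|T\|_{\infty,\mathrm{cb}}=\|S\|_{\infty,\mathrm{cb}}=\|S\|_{\infty,1}$.

**(d) Orlicz norms.** For every Orlicz function $\psi$ and every $n$,
$$\|T\|_{\psi,n}\le\liminf_i\|S\|_{\psi/|F_i|,\,n},\qquad\|S\|_{\psi,\mathrm{cb}}\le\|T\|_{\psi,\mathrm{cb}}.$$
Consequently
$$\sup_{t>0}\|T\|_{t\psi,\mathrm{cb}}=\sup_{t>0}\|S\|_{t\psi,\mathrm{cb}}.$$

**Relation to the printed statement.** The main result of [NR] is Theorem 2.7, with Theorem 2.1 as its scalar version. Our parts (b) and (c) give both theorems for every power function. They also give Theorem 2.7(b), (c) and (d) in full, the last being the case $\Lambda=\Gamma$ of our (c).

For general $\psi$, [NR] asserts
$$\|T\|_{\psi,1}\le\|S\|_{\psi,1}\qquad\text{and}\qquad\|T\|_{\psi,\mathrm{cb}}=\|S\|_{\psi,\mathrm{cb}}.\tag{$*$}$$
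**Both assertions in $(*)$ are false**, even for convex $\psi$ and $\Gamma=\mathbb Z$ (Section 4). The Theorem gives two repairs, neither of which restricts $\psi$.

* Part (d) keeps the norms and restores the missing normalisation.
* Part (a), with $f(s)=\psi(s/K)$ and $g=\psi$, shows that $(*)$ holds word for word if the "norm" of a multiplier $M$ means the best constant $K$ in $\rho\,\psi(|Mz|/K)\le\rho\,\psi(|z|)$.

## 2. Previous proofs, and what is new

Transference at $p=\infty$ goes back to Bożejko and Fendler [BF]. Neuwirth and Ricard gave three arguments for finite exponents.

1. The argument of [NR, §2] is the only one I know that reaches $p<1$ or general $\psi$. It quotes Bédos's Szegő theorem [Be] and sketches a matrix-valued extension. That extension uses moments, a telescoping induction in trace norm, and an approximation argument.
2. For $p\ge1$, [NR, §3] uses two nets of completely positive maps and complex interpolation of noncommutative $L^p$-spaces. This is the shortest earlier proof I know in that range.
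3. Also for $p\ge1$, [NR, §3] uses Reiter means, complex interpolation and duality.

Their proof of (c) additionally uses the Hahn–Banach theorem and two results on automatic complete boundedness, due to Paulsen–Power–Smith [PPS] and De Cannière–Haagerup [DH].

Caspers and de la Salle [CS] extended the interpolation approach to locally compact amenable groups. The resulting embeddings underlie later extensions such as [G] and [CKV]. González-Pérez, Parcet, Pérez García and Wang [GPPW] recently showed that the equality in (b) fails on free groups for $1<p<\infty$, $p\ne2$. So amenability cannot simply be dropped.

**What is new.**

* The Szegő and interpolation machinery is replaced by one exact identity, formula (2) below. It reduces the problem to the convergence of a *single matrix entry*, which follows from the Weierstrass approximation theorem. The same argument handles every matrix size and every function.
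* Part (c) is proved by one computation with vectors, without Hahn–Banach, [PPS] or [DH].
* The Orlicz clause is disproved and corrected. I know of no earlier correction.

**What is borrowed.** The test matrices $xP_F$ come from [NR]. Lemma 1 is a known Szegő-type statement. Its proof here adapts an idea from local convergence of graphs: move a uniformly chosen vertex to the origin and use strong operator convergence [BS, BLS]. Lemma 2 is the standard Fell absorption argument of [BF] and [NR, Lemma 2.4]. Both lemmas are proved in full.

## 3. Proof of the theorem

For finite $A\subseteq\Gamma$, let $P_A$ be the projection onto $\mathbb C^n\otimes\ell^2(A)$. An element $x\in\mathcal P_n$ has entries $x_{r,c}=x_{rc^{-1}}$, and $xP_A$ keeps only the columns indexed by $A$. Hence
$$xP_A\in\mathcal X_n,\qquad S(xP_A)=(Tx)P_A.\tag{1}$$

**Lemma 1.** If $x\in\mathcal P_n$ and $f$ is continuous on $[0,\infty)$ with $f(0)=0$, then
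$$\frac1{|F_i|}\operatorname{Tr}f(|xP_{F_i}|)\longrightarrow\tau_nf(|x|).$$

*Proof.* Put
$$h(A)=\operatorname{tr}\big[f(|xP_A|)_{e,e}\big],\qquad L=\operatorname{tr}\big[f(|x|)_{e,e}\big]=\tau_nf(|x|).$$
These numbers have modulus at most $C=n\max_{[0,\|x\|]}|f|$.

The right translation $R_c\colon\xi\otimes\delta_b\mapsto\xi\otimes\delta_{bc}$ commutes with $x$, so $R_c^*(xP_F)R_c=xP_{Fc^{-1}}$. Thus the $(c,c)$ entry of $f(|xP_F|)$ is the $(e,e)$ entry of $f(|xP_{Fc^{-1}}|)$. It vanishes for $c\notin F$, because $f(0)=0$. Therefore
$$\operatorname{Tr}f(|xP_F|)=\sum_{c\in F}h(Fc^{-1}).\tag{2}$$

Order the finite sets $A$ by inclusion. The bounded net $|xP_A|^2=P_Ax^*xP_A$ tends strongly to $x^*x$. Strong convergence passes to polynomials in these operators, and then, by Weierstrass, to the function $s\mapsto f(\sqrt s)$. So for each $\varepsilon>0$ there is a finite set $B$ such that $|h(A)-L|\le\varepsilon$ whenever $A\supseteq B$.

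Now $Fc^{-1}\supseteq B$ unless $bc\notin F$ for some $b\in B$. For each $b$, this happens for exactly $|bF\setminus F|$ elements $c\in F$. By (2),
$$\Big|\frac1{|F|}\operatorname{Tr}f(|xP_F|)-L\Big|\le\varepsilon+2C\sum_{b\in B}\frac{|bF\setminus F|}{|F|}.$$
The last sum tends to $0$ along $(F_i)$. ∎

For the other direction, let $X\in\mathcal X_n$ be supported in $E\times E$, with $E$ finite. Regard $X$ as an element of $M_n\otimes B(\ell^2E)=M_N$, where $N=n|E|$. With $e_{r,c}$ the matrix units of $B(\ell^2E)$, put
$$\widetilde X=\sum_{r,c\in E}X_{r,c}\otimes e_{r,c}\otimes\lambda_{rc^{-1}}\in\mathcal P_N.$$

**Lemma 2.** We have $T\widetilde X=\widetilde{SX}$ and $\|\widetilde X\|=\|X\|$. For $f$ as in Lemma 1, $\tau_Nf(|\widetilde X|)=\operatorname{Tr}f(|X|)$.

*Proof.* The first identity is immediate. The operator $U=\sum_{r\in E}1\otimes e_{r,r}\otimes\lambda_r$ is unitary, and $\widetilde X=U(X\otimes1)U^*$. Hence $\|\widetilde X\|=\|X\|$ and
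$$f(|\widetilde X|)=U(f(|X|)\otimes1)U^*=\sum_{r,c\in E}f(|X|)_{r,c}\otimes e_{r,c}\otimes\lambda_{rc^{-1}}.$$
Applying $\tau_N$ gives $\sum_c\operatorname{tr}f(|X|)_{c,c}=\operatorname{Tr}f(|X|)$. ∎

**Proof of (a).** Assume $(S_n)$ and let $x\in\mathcal P_n$. By (1),
$$\operatorname{Tr}f(|(Tx)P_{F_i}|)\le\operatorname{Tr}g(|xP_{F_i}|).$$
Divide by $|F_i|$ and apply Lemma 1 to both sides to obtain $(T_n)$. Conversely, by Lemma 2, the inequality $(T_N)$ for $\widetilde X$ is exactly the inequality $(S_n)$ for $X$. ∎

**Proof of (b).** Take $f(s)=s^p$ and $g(s)=K^ps^p$ in (a). ∎

**Proof of (c).** Since $\|x\|=\sup_A\|xP_A\|$, identity (1) gives
$$\|T\|_{\infty,1}\le\|T\|_{\infty,n}\le\|S\|_{\infty,n}.$$
It remains to show that $\|S\|_{\infty,n}\le\|T\|_{\infty,1}$.

Take $X$ as in Lemma 2, and unit vectors $\xi=(\xi_c)$ and $\eta=(\eta_r)$ in $\mathbb C^n\otimes\ell^2(E)$. Let $V_\xi$ be the isometry $v\mapsto\xi\otimes v$ defined on $\ell^2(\Gamma)$. The *scalar* polynomial
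$$z=V_\eta^*\widetilde XV_\xi=\sum_{r,c}\langle X_{r,c}\xi_c,\eta_r\rangle\,\lambda_{rc^{-1}}\in\mathcal P_1$$
satisfies $\|z\|\le\|X\|$. The unit vectors $u_i=|F_i|^{-1/2}1_{F_i}$ satisfy $\langle\lambda_\gamma u_i,u_i\rangle\to1$ for every $\gamma$. Hence
$$|\langle(SX)\xi,\eta\rangle|=\lim_i|\langle(Tz)u_i,u_i\rangle|\le\|Tz\|\le\|T\|_{\infty,1}\|X\|.$$
Taking the supremum over $\xi$ and $\eta$ finishes the proof. ∎

**Proof of (d).** Lemma 2 gives $\|\widetilde X\|_\psi=\|X\|_\psi$ and $\|T\widetilde X\|_\psi=\|SX\|_\psi$. So $\|S\|_{\psi,\mathrm{cb}}\le\|T\|_{\psi,\mathrm{cb}}$.

For nonzero $x\in\mathcal P_n$, the function $m(a)=a^{-\kappa}\tau_n\psi(|x|/a)$ is continuous and decreases strictly from $\infty$ to $0$. For $\kappa=1$ this is due to the factor $1/a$. For $\kappa=0$ it holds because a convex Orlicz function is strictly increasing and unbounded. Thus $m(a)>1$ for $a<\|x\|_\psi$, and $m(a)<1$ for $a>\|x\|_\psi$.

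By Lemma 1, $m$ is the pointwise limit of the decreasing functions
$$a\mapsto a^{-\kappa}|F_i|^{-1}\operatorname{Tr}\psi(|xP_{F_i}|/a).$$
It follows that
$$\|xP_{F_i}\|_{\psi/|F_i|}\longrightarrow\|x\|_\psi,\tag{3}$$
and this is trivially true for $x=0$ as well. Applying (3) to $x$ and to $Tx$, and using (1), gives the first inequality of (d).

Finally, apply both inequalities to $t\psi$ and take the supremum over $t>0$. ∎

**Remark.** The proof of Lemma 1 also gives the matrix Szegő theorem [NR, Theorem 2.6], with no further approximation step. For selfadjoint $y\in M_n\otimes\lambda(\Gamma)''$, use the $M_n$-valued function $h(A)=f(P_AyP_A)_{e,e}$. The argument needs only that $y$ is bounded and commutes with right translations.

## 4. The printed Orlicz statement is false

Consider the convex Orlicz function
$$\psi(s)=\begin{cases}s^2,&0\le s\le1,\\2s-1,&s\ge1.\end{cases}$$
Each of the conditions $\operatorname{Tr}\psi(|X|/a)\le1$ and $\operatorname{Tr}(|X|/a)^2\le1$ forces all singular values of $X/a$ to be at most $1$. The two conditions are therefore equivalent, and $\|X\|_\psi=\|X\|_2$. So for every symbol $\varphi$,
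$$\|S\|_{\psi,1}=\|S\|_{\psi,\mathrm{cb}}=\sup|\varphi|.$$

**A two-point example.** Let $\Gamma=\Lambda=\{e,\gamma\}$ be the group of order two, with $\varphi(e)=1$ and $\varphi(\gamma)=\mathrm i$. The element $x=1+\lambda_\gamma$ has eigenvalues $2$ and $0$. Solving $\frac12\psi(2/a)=1$ gives $\|x\|_\psi=4/3$.

On the other hand, $|Tx|=|1+\mathrm i\lambda_\gamma|=\sqrt2\cdot1$, so $\|Tx\|_\psi=\sqrt2$. Hence
$$\|T\|_{\psi,1}\ge\frac{3\sqrt2}4>1=\|S\|_{\psi,\mathrm{cb}}.$$
This contradicts both assertions in $(*)$.

**No constant repairs $(*)$.** Let $\Gamma=\Lambda=\mathbb Z$. Since $2s-1\le\psi(s)\le2s$ and $\tau_1(1)=1$, we have
$$\|x\|_1\le\|x\|_\psi\le2\|x\|_1\qquad(x\in\mathcal P_1).$$
For $\varphi=1_{\{k\ge0\}}$, the operator $T$ is the Riesz projection, which is classically unbounded on $L^1(\mathbb T)$. Thus $\|T\|_{\psi,1}=\infty$, while $\|S\|_{\psi,\mathrm{cb}}=1$.

Formula (3) locates the problem. The limit in the proof of [NR, Theorem 2.1] involves the trace $\operatorname{Tr}/|F_i|$, whereas $S^\psi$ is defined with $\operatorname{Tr}$. For power functions the factor $|F_i|$ cancels in ratios of norms, but in general it does not. The applications of transference in [NR] use power functions or the operator norm, and are unaffected.

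## 5. Agreement with the definitions of [NR]

For $p<1$, [NR] uses the F-norm $\|z\|_p^{p/(1+p)}$. This raises all multiplier norms to the same power, so (b) is unchanged.

The scalar spaces of [NR] are the closures of $\mathcal P_1$ and $\mathcal X_1$. The vector-valued multipliers are defined on finite sums with coefficients in $S^p$ or $S^\psi$, and are then extended by continuity. Finite matrices are dense in $S^p$ for $0<p\le\infty$, where $S^\infty$ denotes the compact operators. So in these cases the vector-valued norms are our cb norms.

For general $\psi$, finite matrices need not be dense in $S^\psi$, but they still compute the multiplier norms. To see this, we use three standard properties of generalised singular values [FK, §2]:
$$\mu_s(azb)\le\|a\|\,\|b\|\,\mu_s(z),\qquad|\mu_s(z)-\mu_s(z')|\le\|z-z'\|,\qquad\rho\,\psi(|z|)=\int_0^\infty\psi(\mu_s(z))\,ds.$$
Let $z$ be a finite sum, on either side, whose coefficients are compact operators on $\ell^2$. Let $z_k$ be obtained by compressing every coefficient to the first $k$ coordinates. Then $z_k$ is a compression of $z_{k+1}$, and $\|z_k-z\|\to0$. Hence $\mu_s(z_k)\uparrow\mu_s(z)$, and monotone convergence gives $\|z_k\|_\psi\uparrow\|z\|_\psi$. Both multipliers commute with these compressions, so any bound valid at all matrix levels holds for $z$.

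## References

[Be] E. Bédos, *On Følner nets, Szegő's theorem and other eigenvalue distribution theorems*, Exposition. Math. 15 (1997).

[BS] I. Benjamini and O. Schramm, *Recurrence of distributional limits of finite planar graphs*, Electron. J. Probab. 6 (2001).

[BLS] C. Bordenave, M. Lelarge and J. Salez, *The rank of diluted random graphs*, Ann. Probab. 39 (2011); arXiv:0907.4244.

[BF] M. Bożejko and G. Fendler, *Herz–Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group*, Boll. Un. Mat. Ital. A (6) 3 (1984).

[CKV] M. Caspers, A. Krishnaswamy-Usha and G. Vos, *Multilinear transference of Fourier and Schur multipliers acting on non-commutative $L_p$-spaces*, arXiv:2206.00549.

[CS] M. Caspers and M. de la Salle, *Schur and Fourier multipliers of an amenable group acting on non-commutative $L^p$-spaces*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1303.0135.

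[DH] J. De Cannière and U. Haagerup, *Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups*, Amer. J. Math. 107 (1985).

[FK] T. Fack and H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986).

[G] A. M. González-Pérez, *Lower bounds in $L^p$-transference for crossed-products*, arXiv:2009.03019.

[GPPW] A. M. González-Pérez, J. Parcet, J. Pérez García and S. Wang, *Radial Schur multipliers on trees and the failure of Fourier-Schur transference*, arXiv:2610.15881.

[NR] S. Neuwirth and É. Ricard, *Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group*, Canad. J. Math. 63 (2011), 1161–1187; arXiv:1001.5332.

[PPS] V. I. Paulsen, S. C. Power and R. R. Smith, *Schur products and matrix completions*, J. Funct. Anal. 85 (1989).
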